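# A short proof of the central limit theorem for random walk on marked Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Faraud's quenched and annealed invariance principles for the critical random walk in random environment on a marked Galton–Watson tree. The proof works directly on the given tree and needs only second moments, so it covers the whole range $\kappa>2$. A further paragraph recovers the convergence of the trace to the Brownian forest, due to Aïdékon and de Raphélis.

## 1. Introduction

### The model and the theorem

Let $T$ be a marked Galton–Watson tree with root $e$. Each vertex has finitely many children, and each child $y$ carries a mark $A(y)>0$. The vectors (number of children, their marks) are i.i.d. over the vertices, with arbitrary dependence inside a vector. We write $\mathbf P,\mathbf E$ for the law of $T$, $|x|$ for the generation of $x$, $\overleftarrow x$ for its parent, and $y\le x$ if $y$ lies on the path from $e$ to $x$. Put
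$$C_x=\prod_{e<y\le x}A(y),\qquad \rho(s)=\mathbf E\sum_{|x|=1}A(x)^s,\qquad \kappa=\inf\{s>1:\rho(s)>1\}.$$

Given $T$, let $(X_k)$ be the walk started at $e$ on the network in which the edge $\{\overleftarrow x,x\}$ has conductance $C_x$. Thus it chooses a child $y$ with weight $A(y)$, and the parent, if there is one, with weight $1$. We write $P,E$ for its law given $T$. Our hypothesis is
$$\rho(1)=1,\qquad \rho(2)<1,\qquad \mathbf E\Big[\Big(\sum_{|x|=1}A(x)\Big)^2\Big]<\infty. \tag{H}$$

**Theorem.** *Assume (H). Then $T$ is infinite with positive probability, and*
$$\sigma^2:=\frac{1-\rho(2)}{\mathbf E\sum_{|x|=|y|=1,\ x\ne y}A(x)A(y)}\in(0,\infty).$$
*For almost every infinite $T$, under $P$,*
$$\Big(\frac{|X_{\lfloor nt\rfloor}|}{\sigma\sqrt n}\Big)_{t\ge0}\Longrightarrow(|B_t|)_{t\ge0}$$
*in the Skorokhod space, where $B$ is a standard Brownian motion. The same holds under the annealed law conditioned on $T$ being infinite.*

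This contains Theorems 1.2 and 1.3 of Faraud [6]. He assumes that there are no leaves, that the marks are bounded above and below, and that the offspring number is bounded (or, in a variant, has a moment of order $\kappa+1$). He also assumes $\inf_{[0,1]}\rho=1$, $\rho'(1)<0$, and $\kappa>8$ (quenched) or $\kappa>5$ (annealed). Convexity of $\rho$ then gives $\rho(1)=1$ and $\rho(2)<1$, and the last condition in (H) is immediate.

### Previous proofs

Peres and Zeitouni [11] treated constant marks. They introduced a harmonic coordinate, proved a limit theorem on an auxiliary tree with an infinite ancestral ray, and transferred it to $T$ by coupling excursions. Faraud [6] extended this scheme to random marks. Dembo and Sun [3] extended it to multitype trees, and remarked that the martingale method did not seem directly applicable under second moment assumptions. The recent work [4] on branching walks also uses the auxiliary tree, with higher moments.

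The strongest result, and the simplest earlier proof I know, is that of Aïdékon and de Raphélis [1]. They cover $\kappa>2$ and also identify the scaling limit of the trace. They view the edge local times as a Galton–Watson tree with infinitely many types and build reduced forests from it. They then apply the invariance principle of [12], which rests on the convergence of height processes [5]. Further arguments pass from independent excursions to a single tree, and from the annealed law to the quenched law. For $\kappa\in(1,2]$, under regularity assumptions, the walk is subdiffusive [13].

### What is new

The contribution is the proof. We keep the harmonic coordinate of [11], but obtain both estimates that it requires from one operator, $Qf=\sum_{|x|=1}A(x)f(T_x)$.

- Every centred function of the tree is close in $L^1$ to some $Qg-g$ with $g$ bounded. This gives a law of large numbers along the walk, without any stationary environment (Section 4).
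- The corrector is a bounded function plus functions of small energy. The Dirichlet principle then controls it uniformly along the path (Section 5).

The argument is quenched from the start. It uses no auxiliary tree, change of measure, coupling, heat kernel bound or limit theorem for random trees. Beyond elementary facts, it relies only on three textbook properties of finite networks and on the martingale invariance principle. These are stated where they are used.

Several ingredients are borrowed. The flow in Lemma 2 appears in [6]. Approximation by coboundaries is classical in ergodic theory, and approximation of a corrector in energy is in the spirit of Kipnis and Varadhan [9]. Giving random signs to excursions is a standard way to undo a reflection.

## 2. Averages over the tree

For a function $f$ of a marked tree, write $f(x)=f(T_x)$, where $T_x$ is the subtree rooted at $x$, without the mark of $x$ itself. All norms refer to $\mathbf P$. Define
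$$Qf=\sum_{|x|=1}A(x)f(x),\qquad\text{so that}\qquad Q^kf=\sum_{|x|=k}C_xf(x).$$
Given the first generation and its marks, the subtrees $T_x$ with $|x|=1$ are independent copies of $T$. Hence $\mathbf E\,Qf=\mathbf Ef$, the operator $Q$ is a positive contraction of $L^1$, and
$$\|Qf\|_2^2=\rho(2)\,\|f\|_2^2\qquad\text{if } f\in L^2\text{ and }\mathbf Ef=0. \tag{1}$$

**Lemma 1.**

(a) *$Q^k1$ converges a.s. and in $L^2$ to a limit $W$ with $QW=W$, $\mathbf EW=1$ and $\eta:=\mathbf EW^2=\sigma^{-2}$. Almost surely, $W>0$ if and only if $T$ is infinite.*

(b) *For $f\in L^1$, we have $Q^kf\to W\,\mathbf Ef$ in $L^1$.*

(c) *For $f\in L^1$ and almost every infinite $T$,*
$$\frac1R\sum_{|x|\le R}C_xf(x)\longrightarrow W\,\mathbf Ef\qquad(R\to\infty).$$

Here $W$ is the usual limit of the additive martingale [2].

*Proof.* (a) By (1), the differences $Q^{k+1}1-Q^k1=Q^k(Q1-1)$ decay geometrically in $L^2$. This gives the convergence, and hence $QW=W$ and $\mathbf EW=1$. Squaring $W=QW$ gives
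$$\eta=\rho(2)\,\eta+\mathbf E\sum_{|x|=|y|=1,\ x\ne y}A(x)A(y),$$
so $\eta=\sigma^{-2}$.

Since $W=QW$, the number $\mathbf P(W=0)<1$ is a fixed point of the offspring generating function. The offspring number is not identically $1$, because $\rho(2)<\rho(1)^2$. So this fixed point is the extinction probability. As $W=0$ on finite trees, (a) follows.

(b) For $f\in L^2$, (1) and (a) give
$$Q^kf=Q^k(f-\mathbf Ef)+(\mathbf Ef)\,Q^k1\longrightarrow W\,\mathbf Ef\qquad\text{a.s. and in }L^2. \tag{2}$$
The $L^1$ convergence extends to all $f\in L^1$ because $Q$ is a contraction.

(c) For $0\le g\in L^1$, put $g^*=\sup_{j\ge1}j^{-1}\sum_{k<j}Q^kg$. Hopf's maximal inequality states that
$$\lambda\,\mathbf E[W;\ g^*>\lambda W]\le\mathbf Eg\qquad(\lambda>0). \tag{3}$$
We recall Garsia's proof [7]. Let $\phi=g-\lambda W$ and $U_n=\max_{0\le j\le n}\sum_{k<j}Q^k\phi\ge0$. On $\{U_n>0\}$ we have $U_n\le\phi+QU_n$. Hence $\mathbf E[\phi;U_n>0]\ge\mathbf EU_n-\mathbf E\,QU_n=0$. The events $\{U_n>0\}$ increase to $\{g^*>\lambda W\}$, which gives (3).

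We may assume $f\ge0$. Write $f=f\wedge a+g$ with $g=(f-a)_+$. By (2), all limit points of the averages in (c) lie between $W\,\mathbf E(f\wedge a)$ and $W\,\mathbf Ef+g^*$. As $a\to\infty$, $g^*$ decreases, and by (3) its limit is a.s. zero on $\{W>0\}$. ∎

We apply Lemma 1(c) to only countably many functions. In Sections 3–6, $T$ is a fixed infinite tree outside the corresponding null sets. Constants, including those in $O(\cdot)$, may depend on $T$.

## 3. Two network bounds

Let $\tau_R$ be the hitting time of generation $R$. For a function $f$ of a marked tree and a function $u:T\to\mathbb R$, put
$$L_k=\#\{j<k:X_j=e\},\qquad V_k(f)=\sum_{j<k}\frac{f(X_j)}{1+Q1(X_j)},$$
$$\mathcal E_R(u)=\sum_{1\le|x|\le R}C_x\big(u(x)-u(\overleftarrow x)\big)^2.$$
Note that $V_k(1+Q1)=k$.

**Lemma 2.**

(a) *We have $EL_{\tau_R}=O(R)$ and $E\tau_R=O(R^2)$. For $f\in L^1$,*
$$\limsup_{R\to\infty}R^{-2}\,EV_{\tau_R}(|f|)\le\eta\|f\|_1 .$$

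(b) *For every $u:T\to\mathbb R$ with $u(e)=0$ and every $\varepsilon>0$,*
$$\limsup_{R\to\infty}P\Big(\max_{k\le\tau_R}|u(X_k)|\ge\varepsilon R\Big)\le\frac{\eta}{\varepsilon^2}\,\limsup_{R\to\infty}\frac{\mathcal E_R(u)}{WR}.$$

*Proof.* Let $\pi(x)$ be the sum of the conductances at $x$. Then $\pi(x)\le C_x(1+Q1(x))$, with equality for $x\ne e$. Until time $\tau_R$, the walk agrees with the walk on the finite network $\{|x|\le R\}$. Let $r_R$ be the effective resistance between $e$ and generation $R$. We use three standard facts about this finite network [10, Chapter 2].

- *Green function.* The expected number of visits to $x$ before $\tau_R$ is at most $\pi(x)r_R$.
- *Thomson's principle.* For every unit flow $\theta$ from $e$ to generation $R$, we have $r_R\le\sum_{1\le|x|\le R}\theta(\overleftarrow x,x)^2/C_x$.
- *Dirichlet's principle.* If $\varphi(e)=0$ and $\varphi=1$ on a set $D$, then an excursion from $e$ hits $D$ with probability at most $\mathcal E_R(\varphi)/\pi(e)$.

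Since $QW=W$, the formula $\theta(\overleftarrow x,x)=C_xW(x)/W$ defines a unit flow. Thomson's principle and Lemma 1(c), applied to $W^2$, give
$$\limsup_{R\to\infty} r_R/R\le\eta/W. \tag{4}$$
The Green function bound gives
$$EL_{\tau_R}\le\pi(e)r_R,\qquad EV_{\tau_R}(|f|)\le r_R\sum_{|x|\le R}C_x|f(x)|.$$
So (a) follows from (4) and Lemma 1(c), taking $f=1+Q1$ to bound $E\tau_R$.

For (b), take $D=\{x:|x|\le R,\ |u(x)|\ge\varepsilon R\}$ and $\varphi=\min(1,|u|/(\varepsilon R))$. The expected number of excursions from $e$ begun before $\tau_R$ is at most $\pi(e)r_R$. By the Markov property and a union bound, the probability in (b) is at most
$$r_R\,\mathcal E_R(\varphi)\le r_R\,\mathcal E_R(u)/(\varepsilon R)^2.$$
Now use (4). ∎

## 4. A law of large numbers along the walk

For a function $g$ of a marked tree, define
$$S_g(x)=\sum_{e<y\le x}g(y).$$
From the transition probabilities,
$$E\big[S_g(X_{k+1})-S_g(X_k)\,\big|\,X_k=x\big]=\frac{(Qg-g)(x)}{1+Q1(x)}\qquad(x\ne e). \tag{5}$$

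**Lemma 3.** *If $f\in L^1$ and $\mathbf Ef=0$, then $\sup_nE|V_{n\wedge\tau_R}(f)|=o(R^2)$.*

*Proof.* Let $g$ be bounded. By (5),
$$V_k(Qg-g)=S_g(X_k)-Y_k+cL_k,$$
where $Y$ is a martingale with $Y_0=0$ and increments bounded by $2\|g\|_\infty$. The constant $c$ accounts for the different drift at the root. At time $\tau=n\wedge\tau_R$ we have
$$|S_g(X_\tau)|\le R\|g\|_\infty,\qquad EY_\tau^2\le4\|g\|_\infty^2\,E\tau_R,\qquad L_\tau\le L_{\tau_R}.$$
So Lemma 2(a) gives $\sup_nE|V_{n\wedge\tau_R}(Qg-g)|=O(R)$. Using Lemma 2(a) again,
$$\limsup_{R\to\infty}R^{-2}\sup_nE|V_{n\wedge\tau_R}(f)|\le\eta\,\|f-(Qg-g)\|_1 .$$

The right side can be made arbitrarily small. Indeed, $g_m=-\sum_{k<m}Q^kf$ satisfies $f-(Qg_m-g_m)=Q^mf$, which tends to $0$ in $L^1$ by Lemma 1(b). Take $m$ large, and then take $g$ bounded and close to $g_m$ in $L^1$. ∎

## 5. The harmonic coordinate is close to the height

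By (5), the nonnegative function $S_W$ is harmonic away from the root.

**Lemma 4.** *As $R\to\infty$, in $P$-probability,*
$$\frac1R\max_{k\le\tau_R}\big|S_W(X_k)-\eta|X_k|\big|\longrightarrow0.$$

*Proof.* Let $h=W-\eta$, so that $S_W(x)-\eta|x|=S_h(x)$. For an integer $a\ge1$, put
$$b=W\wedge a-\mathbf E[(W\wedge a)W].$$
Then $b$ is bounded, $\mathbf E[bW]=0$, and $\|h-b\|_2\to0$ as $a\to\infty$.

*Step 1: $b$ averages to zero along paths.* Define a function of the tree by
$$F_m=\frac1{m^2}\sum_{|x|=m}C_xS_b(x)^2 .$$
We claim that $\mathbf EF_m\to0$. Let $x_i$ be the ancestor of $x$ in generation $i$. For $1\le i\le j\le m$,
$$\sum_{|x|=m}C_x\,b(x_i)b(x_j)=Q^i\big(b\,Q^{j-i}(b\,Q^{m-j}1)\big).$$
Write $Q^{m-j}1=W+(Q^{m-j}1-W)$. Since $Q$ is a contraction, the right side has $L^1$ norm at most $\alpha_{j-i}+\beta_{m-j}$, where
$$\alpha_k=\|b\|_\infty\|Q^k(bW)\|_1,\qquad\beta_k=\|b\|_\infty^2\|Q^k1-W\|_1 .$$
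Both sequences tend to $0$ by Lemma 1(b), the first because $\mathbf E[bW]=0$. Expanding the square gives
$$\mathbf EF_m\le\frac2m\sum_{k<m}(\alpha_k+\beta_k)\longrightarrow0.$$

*Step 2: smoothing.* Let $x^{(j)}$ be the ancestor of $x$ that is $j$ generations back, with $x^{(j)}=e$ if $j>|x|$. Put
$$v(x)=\frac1m\sum_{j=0}^{m-1}S_b(x^{(j)}).$$
Then $v(e)=0$ and $|S_b-v|\le m\|b\|_\infty$. By telescoping,
$$v(x)-v(\overleftarrow x)=\frac{S_b(x)-S_b(x^{(m)})}{m}.$$
Grouping the vertices $x$ with $|x|\ge m$ according to $z=x^{(m)}$, we get, for $R\ge m$,
$$\mathcal E_R(v)=\mathcal E_{m-1}(v)+\sum_{|z|\le R-m}C_zF_m(z).$$
Also $\mathcal E_R(S_{h-b})=\sum_{1\le|x|\le R}C_x(h-b)^2(x)$. So Lemma 1(c) gives
$$\frac{\mathcal E_R(v)}{WR}\to\mathbf EF_m,\qquad\frac{\mathcal E_R(S_{h-b})}{WR}\to\|h-b\|_2^2 .$$

Now $S_h=S_{h-b}+v+(S_b-v)$, and the last term is bounded. Lemma 2(b), applied to the first two terms, yields
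$$\limsup_{R\to\infty}P\Big(\max_{k\le\tau_R}|S_h(X_k)|\ge3\varepsilon R\Big)\le\frac\eta{\varepsilon^2}\big(\|h-b\|_2^2+\mathbf EF_m\big).$$
Let $m\to\infty$ and then $a\to\infty$. ∎

## 6. Proof of the Theorem

For a square-integrable martingale $(M_k,\mathcal F_k)$ with $M_0=0$, put
$$\Lambda_k(a)=\sum_{j<k}E\big[(M_{j+1}-M_j)^2\,\mathbf 1_{\{|M_{j+1}-M_j|>a\}}\,\big|\,\mathcal F_j\big].$$
We use the martingale invariance principle in the following form (see [8, Section 3]). If, for all $t,\varepsilon>0$,
$$\frac{\Lambda_{\lfloor nt\rfloor}(0)}n\to\eta t\quad\text{and}\quad\frac{\Lambda_{\lfloor nt\rfloor}(\varepsilon\sqrt n)}n\to0\quad\text{in probability}, \tag{6}$$
then $(M_{\lfloor nt\rfloor}/\sqrt{\eta n})_{t\ge0}\Rightarrow B$.

**The martingale.** Let $\xi_0,\xi_1,\dots$ be independent fair signs, independent of the walk. Set
$$M_k=\xi_{L_k}S_W(X_k),\qquad\mathcal F_k=\sigma(X_j,\xi_{L_j}:j\le k).$$
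In a step from a vertex other than the root, the sign is unchanged and $S_W$ is harmonic. In a step from the root, $M$ starts at $0$ and receives a fresh sign. So $M$ is a martingale, and $|M_k|=S_W(X_k)$. Each $M_k$ is bounded, since $T$ is locally finite.

Crossing the edge $\{\overleftarrow x,x\}$ changes $M$ by $\pm W(x)$. Hence, with $w_a=W^2\mathbf 1_{\{W>a\}}$,
$$\Lambda_k(a)=V_k(w_a+Qw_a)+c_aL_k, \tag{7}$$
where the constant $c_a$ again accounts for the root.

**Estimates up to a stopping time.** Fix $t,\varepsilon,K>0$, and put $R=\lceil K\sqrt n\rceil$ and $\tau=\lfloor nt\rfloor\wedge\tau_R$. By (7),
$$\Lambda_k(0)-\eta k=V_k(f)+c_0L_k,\qquad f=(W^2-\eta)+Q(W^2-\eta).$$
Since $\mathbf Ef=0$, Lemmas 3 and 2(a) give
$$E|\Lambda_\tau(0)-\eta\tau|=o(n). \tag{8}$$
For each integer $a$, we have $\Lambda_\tau(\varepsilon\sqrt n)\le\Lambda_\tau(a)$ when $n$ is large. By (7) and Lemma 2(a), $\limsup_n n^{-1}E\Lambda_\tau(a)\le2\eta K^2\,\mathbf Ew_a$. Letting $a\to\infty$ gives
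$$E\Lambda_\tau(\varepsilon\sqrt n)=o(n). \tag{9}$$
Finally, Lemma 4 gives
$$n^{-1/2}\max_{k\le\tau}\big||M_k|-\eta|X_k|\big|\to0\quad\text{in probability}. \tag{10}$$

**Removing the stopping time.** By (8), $EM_\tau^2=E\Lambda_\tau(0)\le\eta nt+o(n)$. On the event $\{\tau_R\le nt\}$ we have $|X_\tau|=R$. So (10) and Chebyshev's inequality give
$$\limsup_{n\to\infty}P(\tau_R\le nt)\le\limsup_{n\to\infty}P\big(|M_\tau|\ge\eta R/2\big)\le\frac{4t}{\eta K^2}.$$
Since $K$ is arbitrary, (8) and (9) imply (6), and (10) holds with $\lfloor nt\rfloor$ in place of $\tau$.

Therefore $M_{\lfloor n\cdot\rfloor}/\sqrt{\eta n}\Rightarrow B$, and hence $\eta|X_{\lfloor n\cdot\rfloor}|/\sqrt{\eta n}\Rightarrow|B|$. As $\sqrt\eta=1/\sigma$, this is the quenched statement. The annealed statement follows by integrating over $T$ and using dominated convergence. ∎

## 7. Complement: the trace

This section is not needed for the Theorem. It shows that the method also gives the scaling limit of the trace found in [1].

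For a continuous function $g:[0,1]\to[0,\infty)$, let $\mathcal T_g$ be the metric quotient of $[0,1]$ under the pseudometric
$$d_g(s,t)=g(s)+g(t)-2\min_{[s,t]}g\qquad(s\le t).$$
Let $\mathcal R_n$ be the set $\{X_0,\dots,X_n\}$ with the graph distance divided by $\sigma\sqrt n$.

**Corollary.** *Assume (H). For almost every infinite $T$, jointly with the convergence in the Theorem, $\mathcal R_n\Rightarrow\mathcal T_{|B|}$ in the Gromov–Hausdorff topology.*

*Proof.* Let $m=\lceil(\log n)^2\rceil$. Let $D_n$ be the event that, for some $z$ with $|z|\ge m$, the walk visits $z$, then $z^{(m)}$, then $z$ again, all by time $n$. We bound its probability much as in [6, Section 6].

Let $y$ be a strict ancestor of $z$. By reversibility, the walk started at $y$ crosses from $\overleftarrow z$ to $z$ at any given step with probability at most $C_z/\pi(y)$. So it hits $z$ within $n$ steps with probability at most $c\,nC_z/C_y$, where $c=\max(1,1/\pi(e))$. By the strong Markov property,
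$$P(D_n)\le c^2n^2Z_n,\qquad Z_n=\sum_{m\le|z|\le n}\frac{C_z^2}{C_{z^{(m)}}}.$$
The branching property gives $\mathbf EZ_n\le n\rho(2)^m$. Thus $\sum_nn^2Z_n<\infty$ almost surely, and $P(D_n)\to0$.

Let $i\le j\le n$, and let $z$ be the most recent common ancestor of $X_i$ and $X_j$. The walk passes through $z$ during $[i,j]$. Outside $D_n$ it cannot reach generation $|z|-m$ during $[i,j]$, because it would then visit $z$, $z^{(m)}$ and $z$ in that order. Hence, outside $D_n$,
$$0\le|z|-\min_{i\le k\le j}|X_k|\le m,$$
while the graph distance between $X_i$ and $X_j$ is $|X_i|+|X_j|-2|z|$.

Let $g_n$ be the linear interpolation of $k/n\mapsto|X_k|/(\sigma\sqrt n)$. Outside $D_n$, the correspondence $X_{\lfloor ns\rfloor}\leftrightarrow s$ between $\mathcal R_n$ and $\mathcal T_{g_n}$ therefore has distortion $O(m/\sqrt n)$. The map $g\mapsto\mathcal T_g$ is continuous, since $|d_g-d_{g'}|\le4\sup|g-g'|$. The Theorem gives $g_n\Rightarrow|B|$, and the result follows. ∎
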